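\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\P{{\mathbb P}}

\title{\bf Ranks and Symmetric Ranks \\ of Cubic Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that tensor rank and symmetric rank coincide for every complex cubic threefold, that is, for every symmetric tensor of format $5 \times 5 \times 5$. For cubics in any number of variables, the two ranks coincide when the symmetric rank is at most eleven, and when the rank exceeds the flattening rank by at most four. They also coincide for generic cubics in at most eight variables. The main tool is a sharp splitting theorem, valid in all dimensions and over any infinite field: if a symmetric order three tensor of flattening rank $n$ is written as a sum of at most $2n-2$ rank one tensors, then a proper subsum is symmetric.
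\end{abstract}

\section{Introduction}

A cubic threefold is a hypersurface in $\P^4$ cut out by a form
$$ f = \sum_{i,j,k=1}^5 T_{ijk}\, x_i x_j x_k . $$
The array $T$ is unique if we require it to be unchanged by permutations of its indices. Thus the 35 coefficients of $f$ make up a symmetric $5 \times 5 \times 5$ tensor. In the same way we identify cubic forms in $n$ variables with symmetric $n \times n \times n$ tensors.

There are two natural ways to break such a tensor into simple terms. Its {\em rank} is the least $r$ for which $T = \sum_{i=1}^r a_i \otimes b_i \otimes c_i$. Its {\em symmetric rank}, or Waring rank, is the least $r$ for which $f$ is a linear combination of $r$ cubes of linear forms. Allowing limits of such combinations gives the {\em symmetric border rank}. All three numbers are at least the {\em flattening rank}, which is the rank of $T$ as an $n \times n^2$ matrix. Equivalently, the flattening rank is the least number of variables in which $f$ can be written after a linear change of coordinates. We work over $\C$ unless another field is named.

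\begin{example}[The Perazzo threefold $x_1^2 x_3 + x_2^2 x_4 + (x_1+x_2)^2 x_5$] \label{perazzo}
The identity
\begin{equation} \label{three}
6 x^2 y = (y+x)^3 + (y-x)^3 - 2y^3
\end{equation}
writes this form as a sum of nine cubes. A quite different decomposition of length nine comes from three tensors of the shape $x \otimes x \otimes y + x \otimes y \otimes x + y \otimes x \otimes x$. None of its terms is symmetric, but they fall into three groups with symmetric sums. The rank is nine by the substitution method~\cite[Lemma 5]{Sh}, and the flattening rank is five.
\end{example}

The assertion that rank and symmetric rank always agree is known as Comon's conjecture~\cite{CGLM}. Friedland~\cite{F} proved it when the rank exceeds the flattening rank by at most one. Seigal~\cite{Sei} proved it for all cubic surfaces, and deduced it for cubics of symmetric rank at most seven. Recently Li proved it for cubics whose rank exceeds the flattening rank by at most three, over $\R$ in~\cite{Li1} and over $\C$ in~\cite{Li2}. This raises the bound seven to nine. The conjecture is false in general. The known counterexamples use a method of Shitov~\cite{Sh}, although the proof for his original example had a gap~\cite{D}. The smallest cubic one we know of is due to Lovitz~\cite{Lo}, who also surveys the others. It has 27 variables, rank 55 and symmetric rank 56.

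\bigskip

In this article we settle the first format left open by~\cite{Sei}.

\begin{theorem} \label{threefolds}
Every cubic threefold has rank equal to its symmetric rank.
\end{theorem}

The method applies to cubics in any number of variables.

\begin{theorem} \label{excess}
Let $T$ be a symmetric order three tensor of flattening rank $n$. Its rank and symmetric rank agree if the rank is at most $\max(n+4,\,10)$. In particular, they agree if the symmetric rank is at most $\max(n+5,\,11)$.
\end{theorem}

Both results rest on the fact that the grouping seen in Example~\ref{perazzo} is forced on every short decomposition. We say that a decomposition of a symmetric tensor into non-zero rank one terms {\em splits} if some non-empty proper subset of the terms has a symmetric sum.

\begin{theorem}[Splitting theorem] \label{split}
Let $T = \sum_{i=1}^r a_i \otimes b_i \otimes c_i$ be a decomposition of a symmetric tensor over an infinite field. If it does not split, then
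$$ \dim \langle a_1, \ldots, a_r, b_1, \ldots, b_r \rangle + \dim \langle c_1, \ldots, c_r \rangle \;\leq\; r+1 . $$
In particular $r \geq 2n-1$, where $n$ is the flattening rank of $T$. This bound is attained for every~$n$.
\end{theorem}

For decompositions with $a_i = b_i$, the bound $2n-1$ was obtained by Li~\cite[proof of Proposition 2.1]{Li3}. The new point is that no symmetry is required of the terms. The statement is analogous to the splitting theorem of Lovitz and Petrov~\cite{LP}, which concerns linear dependence of rank one tensors.

Li also showed in~\cite{Li3} that a generic cubic has no decomposition with $a_i=b_i$ shorter than its symmetric rank, and left open the question for arbitrary decompositions. We answer it up to eight variables.

\begin{corollary} \label{generic}
Let $T$ be a symmetric order three tensor of flattening rank $n$. If $n \leq 8$, or if the rank is at most $n+7$, then the symmetric border rank is at most the rank. Hence rank and symmetric rank agree for a generic cubic in at most eight variables.
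\end{corollary}

Throughout, $V$ is the space of linear forms and $S^d V$ is the space of forms of degree~$d$. Points are non-zero elements of $V^*$, taken up to scale where appropriate. Angle brackets denote linear span.

\bigskip

We prove Theorem~\ref{split} in Section~\ref{secsplit}. Theorems~\ref{threefolds} and~\ref{excess} are proved in Section~\ref{secrank}. Section~\ref{secborder} contains the proof of Corollary~\ref{generic} and the questions that remain open.

\section{Splitting decompositions of cubics} \label{secsplit}

In this section $V$ is a finite-dimensional vector space over an infinite field $\K$. A matrix in $V \otimes V$ is symmetric if and only if its image in $\Lambda^2 V$ is zero. We first bound the number of linear relations among elements of $\Lambda^2 V$. We then apply the bound twice, once for each of two transpositions of the three factors.

\subsection{Sums of skew-symmetric matrices}

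\begin{lemma} \label{isotropic}
Let $W \subseteq V$ be a subspace, and suppose that $\tau = \sum_{l=1}^m u_l \wedge v_l$ lies in $\Lambda^2 W$. Then the images of the $u_l$ and $v_l$ in $V/W$ span a space of dimension at most $m$. If $\tau \neq 0$, the dimension is at most $m-1$.
\end{lemma}

\begin{proof}
Let $\pi : V^* \to \K^{2m}$ be the map with coordinates $u_1, v_1, \ldots, u_m, v_m$. It pulls back the standard symplectic form to $\tau$. The dimension to be bounded is that of $L = \pi(W^\perp)$. Since $\tau \in \Lambda^2 W$, the space $L$ is orthogonal to all of $\pi(V^*)$. In particular $L$ is isotropic, so $\dim L \leq m$. If $\dim L = m$, then $L$ is its own orthogonal complement. Hence $\pi(V^*) \subseteq L$ and $\tau = 0$.
\end{proof}

The next lemma extends the bound for decomposable bivectors used in~\cite{Li3}, which corresponds to $m_1 = \cdots = m_s = 1$. Its proof uses an ear decomposition, as in~\cite{LP}.

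\begin{lemma} \label{skew}
Let $\sigma_j = \sum_{l=1}^{m_j} u_{jl} \wedge v_{jl}$ for $1 \leq j \leq s$. Suppose that $\sigma_1 + \cdots + \sigma_s = 0$ and that no non-empty proper subsum is zero. Let $S$ be the span of all the $u_{jl}$ and $v_{jl}$, and let $R \subseteq \K^s$ be the space of linear relations among the $\sigma_j$. Then
$$ \dim S + \dim R \;\leq\; m_1 + \cdots + m_s + 1 . $$
\end{lemma}

\begin{proof}
For $I \subseteq \{1, \ldots, s\}$, define $S_I$ and $R_I$ using only the indices in $I$, and put $m_I = \sum_{j \in I} m_j$. Call a non-empty set $I$ {\em good} if $\dim S_I + \dim R_I \leq m_I + 1$. It suffices to show that a good set exists, and that every good proper subset is contained in a larger good set.

Let $I$ index a minimal linearly dependent subfamily. Then $R_I$ is spanned by one relation, all of whose coefficients are non-zero. Lemma~\ref{isotropic} with $W = 0$ gives $\dim S_I \leq m_I$, so $I$ is good.

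Now let $I$ be any good proper subset, and put $P = \langle \sigma_j : j \in I \rangle \subseteq \Lambda^2 S_I$. The sum $\sum_{j \notin I} \sigma_j$ is a non-zero element of $P$. So we can choose a minimal set $E$, disjoint from $I$, for which $\langle \sigma_j : j \in E \rangle \cap P \neq 0$. By minimality, the $\sigma_j$ with $j \in E$ are linearly independent, and a non-zero vector $\mu \in \K^E$ with $\sum_{j \in E} \mu_j \sigma_j \in P$ has no zero entry. Such a vector is therefore unique up to scale, which gives
$$ \dim R_{I \cup E} = \dim R_I + 1 . $$
Lemma~\ref{isotropic}, applied to $W = S_I$ and $\tau = \sum_{j \in E} \mu_j \sigma_j \neq 0$, gives
$$ \dim S_{I \cup E} \leq \dim S_I + m_E - 1 . $$
Hence $I \cup E$ is good.
\end{proof}

\subsection{Proof of the splitting theorem}

\begin{proof}[Proof of Theorem~\ref{split}]
For a set of indices $J$, write $T_J = \sum_{i \in J} a_i \otimes b_i \otimes c_i$. Partition $\{1, \ldots, r\}$ into as many non-empty {\em blocks} $J$ as possible, subject to each $T_J$ being symmetric in the first two factors. Then no non-empty proper subset of a block has this property. For each block put
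$$ W_J = \langle a_i, b_i : i \in J \rangle, \qquad C_J = \langle c_i : i \in J \rangle, $$
and let $W = \sum_J W_J$ and $C = \sum_J C_J$.

We first work inside one block $J$. For $z \in V^*$ consider the bivectors $c_i(z)\, a_i \wedge b_i$ with $i \in J$. They sum to zero. Each non-empty proper subsum vanishes only for $z$ in a proper subspace of $V^*$. As $\K$ is infinite, we can fix $z$ so that no such subsum vanishes and all $c_i(z)$ are non-zero. For every $y \in V^*$, the vector $(c_i(y)/c_i(z))_{i \in J}$ is a relation among these bivectors. Such vectors form a space of dimension $\dim C_J$. Lemma~\ref{skew} gives
\begin{equation} \label{inside}
\dim W_J + \dim C_J - 1 \;\leq\; |J| .
\end{equation}

We now treat each block as a single term. For $x \in V^*$, let $M_J(x) \in V \otimes C_J$ be the contraction of $T_J$ with $x$ in the first factor, and let $\sigma_J(x)$ be its image in $\Lambda^2 V$. Expanding in a basis of $C_J$ writes $\sigma_J(x)$ as a sum of $\dim C_J$ terms $u \wedge v$, in which $v$ runs through that basis. Since $T$ is symmetric, $\sum_J \sigma_J(x) = 0$.

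Suppose a non-empty proper subsum of the $\sigma_J(x)$ vanished for all $x$. The corresponding sum of tensors $T_J$ would be symmetric in the last two factors as well as in the first two, and the decomposition would split. Hence we can fix $x$ so that no such subsum vanishes, and so that $x$ is non-zero on each $W_J$. Let $R$ be the space of relations among the $\sigma_J(x)$. Lemma~\ref{skew} gives
\begin{equation} \label{across}
\dim C + \dim R \;\leq\; 1 + \sum_J \dim C_J .
\end{equation}

It remains to produce relations. Let $N$ be the space of those $y \in W^*$ whose restriction to each $W_J$ is a multiple $\lambda_J \, x|_{W_J}$. Each block imposes at most $\dim W_J - 1$ linear conditions on $y$, and the linear map $y \mapsto (\lambda_J)$ is injective on $N$. The matrix $M_J(y)$ depends only on $y|_{W_J}$. So for $y \in N$ we have
$$ \sum_J \lambda_J M_J(x) = \sum_J M_J(y) . $$
The right-hand side is a contraction of $T$, hence is symmetric. Thus $(\lambda_J) \in R$, and
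$$ \dim R \;\geq\; \dim W - \sum_J (\dim W_J - 1) . $$
Combining this with~\eqref{across} and then~\eqref{inside}, we obtain
$$ \dim W + \dim C \;\leq\; 1 + \sum_J (\dim W_J + \dim C_J - 1) \;\leq\; 1 + r . $$
Since $T \in W \otimes W \otimes C$, both dimensions on the left are at least $n$. The bound is attained by a single cube for $n=1$, and by the following example for $n \geq 2$.
\end{proof}

\begin{example}[Cubes with dependent squares] \label{sharp}
Choose distinct $t_0, \ldots, t_{2n-1} \in \K$ and a scalar $\mu \neq 0,1$. Put $p_i = (1, t_i, \ldots, t_i^{n-1})$ for $i \geq 1$ and $p_0 = \mu\,(1, t_0, \ldots, t_0^{n-1})$. The $2n$ matrices $p_i \otimes p_i$ lie in the $(2n-1)$-dimensional space of Hankel matrices, and any $2n-1$ of them are independent by Vandermonde's determinant. So they satisfy a unique relation $\sum_i w_i \, p_i \otimes p_i = 0$, and all $w_i$ are non-zero. Therefore
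$$ T = \sum_{i=0}^{2n-1} w_i \, p_i \otimes p_i \otimes p_i = \sum_{i=1}^{2n-1} w_i \, p_i \otimes p_i \otimes (p_i - p_0) . $$
The vectors $p_i - p_0$ span $\K^n$, so $T$ has flattening rank $n$. The terms on the right indexed by $I$ have a symmetric sum if and only if $\sum_{i \in I} w_i \, p_i \otimes p_i$ is a multiple of $p_0 \otimes p_0$. This forces $I$ to be empty or everything. Hence this decomposition of length $2n-1$ does not split.
\end{example}

We will use the theorem in the following form.

\begin{proposition} \label{pieces}
Let $T$ be a symmetric order three tensor of rank $r$ and flattening rank $n$ over $\K$. Then $T$ is a sum of symmetric tensors $T_k$, of ranks $r_k$ and flattening ranks $n_k \geq 1$, such that
$$ \sum_k r_k = r, \qquad r_k \geq 2n_k - 1, \qquad n_k \leq \min(n,\; r-n+1) . $$
\end{proposition}

\begin{proof}
Projecting all three factors onto the $n$-dimensional space that supports $T$ fixes $T$, so we may assume $\dim V = n$. Take a decomposition of length $r$, and divide its terms into as many groups with symmetric sums $T_k$ as possible. The decomposition is minimal, so the rank $r_k$ of $T_k$ is the size of its group. No group splits, hence $r_k \geq 2n_k - 1$ by Theorem~\ref{split}. Clearly $n_k \leq n$. Finally, $n \leq \sum_j n_j$ and $r_j \geq n_j$ for all $j$, so
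$$ r - n \;\geq\; \sum_j (r_j - n_j) \;\geq\; r_k - n_k \;\geq\; n_k - 1 . \qedhere $$
\end{proof}

If Comon's conjecture holds for each $T_k$, then it holds for $T$. So for every $e$, the conjecture for cubics whose rank exceeds the flattening rank by at most $e$ reduces to the conjecture in $e+1$ variables.

\section{Ranks of cubic threefolds} \label{secrank}

In this section we work over $\C$. By Proposition~\ref{pieces}, our task is to write every cubic in $m \leq 5$ variables as a sum of at most $2m-1$ cubes. For $m \leq 4$ this is classical.

\begin{theorem}[{\cite[\S\S96--97]{Seg}, see also~\cite[\S2]{Sei}}] \label{segre}
Cubic forms in one, two, three and four variables have symmetric rank at most $1$, $3$, $5$ and $7$ respectively. A cubic surface of symmetric rank seven is equivalent to $x_1(x_1x_2 + x_3^2 + x_4^2)$ or to $x_1^2x_2 + x_1x_3x_4 + x_3^3$. In particular, it is singular along a line.
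\end{theorem}

The following four subsections supply the case $m=5$. In them, $f \in S^3V$ and $\dim V = 5$. The {\em polar} of $f$ at a point $v \in V^*$ is the quadric $\partial_v f$. The point $v$ is a singular point of $f$ if and only if the linear form $\partial_v^2 f$ is zero. If $\partial_v f = 0$, then $f$ is a form in the four variables that vanish at $v$. We try to reach that situation by subtracting a few cubes. This way of removing a variable is standard, see~\cite{BBS,J}.

\subsection{Threefolds with a polar of rank at most one}

\begin{lemma} \label{rankone}
If $f$ has a polar of rank at most one, then it is a sum of at most nine cubes.
\end{lemma}

\begin{proof}
Write $\partial_v f = u^2$, and let $V' \subset V$ consist of the linear forms vanishing at $v$. If $u = 0$, then $f \in S^3V'$. If $u(v) \neq 0$, then $f - u^3/(3u(v)) \in S^3V'$. In these cases eight cubes suffice, by Theorem~\ref{segre}.

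Otherwise $0 \neq u \in V'$. Choosing $y \in V$ with $y(v) = 1$, we have $f = yu^2 + g$ with $g \in S^3V'$. For every $l \in V'$,
$$ f = (y-l)u^2 + (g + lu^2) . $$
If some $g + lu^2$ has symmetric rank at most six, we conclude by~\eqref{three}. If not, each of these surfaces is singular along a line. The linear system spanned by $g$ and $u^2V'$ has its base locus in the plane $u = 0$. By Bertini's theorem, the singular line lies in this plane for generic $l$, so it has equations $u = x = 0$ for some $x \in V'$. Then $g + lu^2$ lies in the ideal $(u,x)^2$, and so does $f$. Therefore $f = l_1u^2 + l_2x^2 + l_3(u+x)^2$ for some linear forms $l_i$, and~\eqref{three} gives nine cubes.
\end{proof}

\subsection{Threefolds with a polar of rank two or three}

\begin{lemma} \label{rankthree}
Suppose that $\partial_v f$ has rank at most three, where $v$ is not a singular point of~$f$. Then $f$ is a sum of at most nine cubes.
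\end{lemma}

\begin{proof}
By Lemma~\ref{rankone} we may assume that $\partial_v f = 3(l_1^2 + \cdots + l_\rho^2)$, with $\rho \in \{2,3\}$ and the $l_i$ linearly independent. Put $\alpha_i = l_i(v)$. Since $\partial_v^2 f \neq 0$, some $\alpha_i$ is non-zero. We may act on $(l_1, \ldots, l_\rho)$ by any $A \in SO_\rho(\C)$. Rotations in coordinate planes can make all $\alpha_i$ non-zero, so this holds for $A$ in a dense open set $\Omega$. For $A \in \Omega$, the form
$$ g_A = f - \sum_{i=1}^\rho \frac{l_i^3}{\alpha_i} $$
satisfies $\partial_v g_A = 0$. It defines a cubic surface in $\P(V^*/\langle v \rangle)$. By Theorem~\ref{segre} we are done, unless $\rho = 3$ and every $g_A$ is singular along a line. Assume this is the case.

Put $p_i = l_i/\alpha_i$. The differences $p_i - p_j$ vanish at $v$. We claim that, for generic $A$, they vanish at all singular points of $g_A$. The infinitesimal rotation $\dot l_i = l_j$, $\dot l_j = -l_i$ has $\dot\alpha_i = \alpha_j$ and $\dot\alpha_j = -\alpha_i$, so it changes $g_A$ by
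\begin{equation} \label{rotate}
\dot g_A = -\alpha_i\alpha_j \left( 3p_i^2p_j - p_i^3 - 3p_ip_j^2 + p_j^3 \right) = \alpha_i\alpha_j (p_i - p_j)^3 .
\end{equation}
Consider the variety of pairs $(A,x) \in \Omega \times V^*/\langle v \rangle$ with $\nabla g_A(x) = 0$. By Euler's formula, $g_A(x)$ vanishes on it. Let $\Sigma$ be an irreducible component that dominates $\Omega$. By generic smoothness, at a generic point of $\Sigma$ every tangent vector to $\Omega$ lifts to a tangent vector to $\Sigma$. Differentiating $g_A(x) = 0$ along such a lift, and using $\nabla g_A(x) = 0$, gives $\dot g_A(x) = 0$. By~\eqref{rotate}, each $p_i - p_j$ vanishes on a dense subset of $\Sigma$, hence on $\Sigma$. The remaining components do not meet the fiber over a generic $A$. This proves the claim.

Fix a generic $A$, and put $q_1 = p_1 - p_3$ and $q_2 = p_2 - p_3$. The singular line of $g_A$ must be $q_1 = q_2 = 0$, so $g_A \in (q_1,q_2)^2$. Let $w$ range over the two-dimensional subspace $l_1 = l_2 = l_3 = 0$ of $V^*$. Then $\partial_w f = \partial_w g_A$ is a quadratic form in $q_1$ and $q_2$. Its discriminant is homogeneous of degree two in $w$, so it vanishes at some $w \neq 0$. The polar at this point has rank at most one, and Lemma~\ref{rankone} applies.
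\end{proof}

In the next two subsections we may therefore assume the following:
\begin{equation} \label{star} \tag{$*$}
\begin{gathered}
\text{every polar of $f$ has rank at least two, and} \\
\text{every point whose polar has rank at most three is a singular point of $f$.}
\end{gathered}
\end{equation}

\subsection{Threefolds singular along a line}

\begin{lemma} \label{line}
If $f$ satisfies~\eqref{star} and is singular along a line, then it is a sum of at most nine cubes.
\end{lemma}

\begin{proof}
In suitable coordinates $f = y_1Q_1 + y_2Q_2 + h$, where $Q_1$, $Q_2$ and $h$ are forms in $x_1, x_2, x_3$. Every non-trivial combination of $Q_1$ and $Q_2$ is a polar, so it has rank at least two. This pencil of conics contains a singular member, which we may take to be $Q_1 = x_1x_2$. Write $\partial_3$ for the derivative in $x_3$, and put $L = \partial_3 Q_2$. We have $L \neq 0$, since a pencil of binary quadrics contains a square.

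Let $v$ be the point with $(y_1,y_2,x_1,x_2,x_3) = (s,t,0,0,1)$. Then
\begin{equation} \label{polars}
\partial_v f = y_2L + (sQ_1 + tQ_2 + \partial_3h), \qquad \partial_v^2 f = y_2\,\partial_3L + 2tL + \partial_3^2h .
\end{equation}
Let $q_{s,t}$ be the restriction of $sQ_1 + tQ_2 + \partial_3h$ to the line $L = 0$. The rank of $\partial_v f$ is two more than the rank of this binary quadric. So~\eqref{star} says that $\partial_v^2 f = 0$ whenever $q_{s,t}$ is degenerate.

Suppose $\partial_3L \neq 0$. Then $Q_1$ is non-degenerate on $L = 0$, so $q_{s,0}$ is degenerate for some $s$. But $\partial_v^2 f \neq 0$ by~\eqref{polars}, a contradiction. Hence $\partial_3 L = 0$, which means that $Q_2$ passes through the singular point of $Q_1$. The same argument applies to any singular member of the pencil: its singular point lies on all members.

We now have $Q_2 = x_3L + q$, with $L$ and $q$ forms in $x_1,x_2$. Suppose $L$ does not divide $x_1x_2$. Then $Q_2 - \gamma Q_1 = L\,(x_3 + m)$ for some scalar $\gamma$ and some $m \in \langle x_1,x_2 \rangle$. The singular point of this conic does not lie on $Q_1$, a contradiction. So we may assume $L = x_1$. After adding a linear form in $x_1,x_2$ to $x_3$, we have
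$$ Q_1 = x_1x_2, \qquad Q_2 = x_1x_3 + \kappa x_2^2 . $$
Write $h|_{x_1=0} = ax_3^3 + bx_2x_3^2 + cx_2^2x_3 + dx_2^3$. The determinant of $q_{s,t}$ is
$$ \Delta = 3a(\kappa t + c) - b^2 . $$
By~\eqref{polars}, $\partial_v^2 f$ vanishes for at most one value of $t$, so $\Delta$ is not identically zero. If $\kappa = 0$, we could make any linear change of $x_2,x_3$ and compensate in $y_1,y_2$. Moving a root of the Hessian of $h|_{x_1=0}$ to $(x_2,x_3) = (0,1)$ would give $\Delta = 3ac - b^2 = 0$. Hence $\kappa \neq 0$. If $a \neq 0$, then $\Delta$ has a root, whereas $\partial_v^2 f$ always involves $x_3$. Hence $a = 0$, and then $b \neq 0$.

Adding linear forms in the $x_i$ to $y_1$ and $y_2$ changes $h$ by an arbitrary cubic in the ideal $(Q_1,Q_2)$. This ideal contains the multiples of $x_1x_2$, as well as $x_1^2x_3$, $x_2^3$ and $x_1x_3^2 + \kappa x_2^2x_3$. So we may take $h = bx_2x_3^2 + c'x_2^2x_3 + \beta x_1^3$. The substitution $x_3 \mapsto x_3 - \frac{c'}{2b}x_2$ preserves the pencil and, modulo the ideal, removes the middle term. We arrive at
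\begin{equation} \label{normalone}
f - \beta x_1^3 = y_1x_1x_2 + y_2x_1x_3 + \kappa\, y_2x_2^2 + b\,x_2x_3^2 .
\end{equation}
Now put $l(t) = x_1 + tx_2 + t^2x_3 + t^3y_2 + t^4y_1$. As $l(t)^3$ has degree twelve in $t$, averaging over eighth roots of unity extracts its coefficient of $t^5$:
$$ \frac18 \sum_{\zeta^8 = 1} \zeta^{-5}\, l(\zeta)^3 = 6y_1x_1x_2 + 6y_2x_1x_3 + 3y_2x_2^2 + 3x_2x_3^2 . $$
Rescaling $x_3$, $y_2$, $x_1$ and $y_1$, in that order, turns this into the right-hand side of~\eqref{normalone}. Hence $f$ is a sum of at most nine cubes.
\end{proof}

\subsection{Threefolds with no singular line}

Here we show that the only remaining threefold is the chordal cubic, the secant variety of the rational normal quartic curve.

\begin{lemma} \label{chordal}
If $f$ satisfies~\eqref{star} and is not singular along any line, then it is a sum of at most eight cubes.
\end{lemma}

\begin{proof}
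Symmetric $5 \times 5$ matrices of rank at most three form a cone of codimension three. So there is an irreducible curve $\Gamma \subset \P^4$ of points whose polars have rank at most three. By~\eqref{star}, it consists of singular points. Take distinct points $v, v' \in \Gamma$ as the coordinate points of two variables $y, y'$. Then
$$ f = yy'z + yQ + y'Q' + h , $$
where $z$, $Q$, $Q'$ and $h$ are forms in the other three variables. The line through $v$ and $v'$ is not singular, so $z \neq 0$, and we take $z$ as one of these three variables. By adding linear forms to $y$ and $y'$, we may assume that $Q$ and $Q'$ involve only the last two.

The polars $y'z + Q$ and $yz + Q'$ at $v$ and $v'$ have rank at most three. So $Q = a^2$ and $Q' = b^2$ for linear forms $a$ and $b$. The point $v + v'$ is not singular, hence its polar $(y+y')z + a^2 + b^2$ has rank at least four. Thus $a$ and $b$ are independent, and $y,y',z,a,b$ are coordinates.

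A singular point lies on all polars. So the singular points with $z = 0$ have $a = b = 0$, and lie on the line through $v$ and $v'$. Therefore $\Gamma$ meets the chart $z = 1$, on which
$$ f = (y + b^2)(y' + a^2) - F(a,b), \qquad F = a^2b^2 - h|_{z=1} . $$
In this chart, the singular points are given by $y = -b^2$, $y' = -a^2$ and $F = \partial_aF = \partial_bF = 0$. Hence $\Gamma$ projects to an irreducible plane curve $P(a,b) = 0$, and $P^2$ divides $F$. The top degree part of $F$ is $a^2b^2$, so after scaling that of $P$ is $a$, $b$ or $ab$.

If $P = a - \gamma$, then $\Gamma$ lies in the hyperplane $y' + \gamma^2z = 0$, which does not contain $v'$. The case $P = b - \gamma$ is excluded in the same way. Thus
$$ P = (a - \gamma)(b - \gamma') + \delta \qquad \text{and} \qquad F = P^2 , $$
where $\delta \neq 0$ because $P$ is irreducible. We translate $a$ and $b$ to make $\gamma = \gamma' = 0$, and absorb the resulting lower order terms of $y + b^2$ and $y' + a^2$ into $y$ and $y'$. Homogenizing gives
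\begin{equation} \label{normaltwo}
f = yy'z + ya^2 + y'b^2 - 2\delta\, abz - \delta^2z^3 .
\end{equation}
With $l(t) = y + tb + t^2z + t^3a + t^4y'$, the coefficient of $t^6$ in $l(t)^3$ is
$$ \frac17 \sum_{\zeta^7 = 1} \zeta^{-6}\, l(\zeta)^3 = 6yy'z + 3ya^2 + 3y'b^2 + 6abz + z^3 . $$
The first four monomials have linearly independent exponent vectors. So we can rescale the variables to match their coefficients with those in~\eqref{normaltwo}. One more cube corrects the coefficient of~$z^3$.
\end{proof}

\subsection{Proof of the rank results}

Theorem~\ref{segre} and Lemmas~\ref{rankone}--\ref{chordal} together prove the following.

\begin{proposition} \label{bound}
For $1 \leq m \leq 5$, a cubic of flattening rank $m$ has symmetric rank at most $2m-1$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{threefolds} and~\ref{excess}]
Let $T$ have rank $r$ and flattening rank $n$, and write $T = \sum_k T_k$ as in Proposition~\ref{pieces}. Each of the hypotheses $n \leq 5$, $r \leq n+4$ and $r \leq 10$ implies that $n_k \leq 5$ for all $k$. By Proposition~\ref{bound}, the symmetric rank of $T$ is then at most
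$$ \sum_k (2n_k - 1) \;\leq\; \sum_k r_k \;=\; r . $$
It is also at least $r$, so the two ranks agree. Finally, suppose that the symmetric rank is at most $\max(n+5,11)$. If the rank were smaller, it would be at most $\max(n+4,10)$, contradicting what we have just proved.
\end{proof}

\section{Border ranks and generic cubics} \label{secborder}

If we only ask to approximate the pieces $T_k$ by sums of cubes, then the generic symmetric rank takes the place of the bound in Proposition~\ref{bound}.

\begin{proof}[Proof of Corollary~\ref{generic}]
By the Alexander--Hirschowitz theorem~\cite{AH}, the symmetric rank of a generic cubic in $m = 1, \ldots, 8$ variables is
$$ 1,\ 2,\ 4,\ 5,\ 8,\ 10,\ 12,\ 15 $$
respectively. In each case this is at most $2m-1$. Hence every cubic in $m \leq 8$ variables has symmetric border rank at most $2m-1$. Under either hypothesis of the corollary, the pieces in Proposition~\ref{pieces} have $n_k \leq 8$. Symmetric border rank is subadditive, so that of $T$ is at most $\sum_k (2n_k - 1) \leq r$. For a generic cubic, the symmetric border rank equals the symmetric rank, and the rank lies between the two.
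\end{proof}

We end with the two questions of~\cite{Sei}, which ask for the least number of variables $n$, and the least symmetric rank $s$, of a cubic whose two ranks differ. We have not determined these numbers. Our results and the example of~\cite{Lo} give
$$ 6 \leq n \leq 27 \qquad \text{and} \qquad 12 \leq s \leq 56 . $$
A counterexample among cubic fourfolds would need symmetric rank at least two more than the generic value of ten. Example~\ref{sharp} suggests where to look for small counterexamples. Whenever the squares of $2n$ non-zero linear forms satisfy a relation with all coefficients non-zero, the identity used there shows that any combination of their cubes has rank at most $2n-1$. For forms in $n \leq 5$ variables the symmetric rank is also at most $2n-1$. We do not know the first $n$ for which this can fail.

\end{document}
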